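# Random matrix statistics for the phase shifts of a weakly disordered surface with infinite cylindrical end

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the unitary scattering matrix of a semiclassical Schrödinger operator on a surface with one infinite cylindrical end. We add a Gaussian random potential of size $h^\gamma$, $3/4<\gamma<1$, on a portion of the end of length $h^{-\epsilon}$, with $\epsilon>0$ arbitrarily small. This changes the scattering matrix by $o(1)$ in norm. We prove that the phase shifts then have the local spacing statistics of the circular orthogonal ensemble. No assumption is made on the classical dynamics or on the distribution of the unperturbed phase shifts.

## 1. Introduction

Christiansen and Uribe [CU] showed that the scattering matrix of a manifold with infinite cylindrical end quantizes the classical scattering map. Under hypotheses on that map, they deduced that its eigenvalues equidistribute on the circle. The finer question is how these eigenvalues are arranged at the scale of their mean spacing. Blümel and Smilansky [BS] predicted that, for chaotic scattering, they behave like those of Dyson's circular orthogonal ensemble (COE). The same hypothesis underlies the random matrix theory of disordered conductors [Be]. Here we derive these statistics from the Schrödinger equation, for surfaces with a vanishingly weak random potential.

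Let $X=X_C\cup X_\infty$ be a smooth connected Riemannian surface. Here $X_C$ is compact and $X_\infty=(-4,\infty)_r\times Y$, with $Y=\mathbb R/2\pi\mathbb Z$, carries the product metric. We set $r\le-4$ on $X_C$. Let
$$P=h^2\Delta_X+V_0+h^2V_2,\qquad \Delta_X\ge0,\qquad\lambda=1/h,$$
with $V_0,V_2$ real, smooth and supported in $X_C$.

### 1.1. The scattering matrix

Let $\psi_j$, $j\in\mathbb Z$, be a real orthonormal basis of $L^2(Y)$ with $\Delta_Y\psi_j=j^2\psi_j$. Put $\tau_j=(\lambda^2-j^2)^{1/2}$, and let $N$ be the number of $j$ with $|j|<\lambda$. For $c\in\mathbb C^N$ set
$$\mathbf e_\pm c=\sum_{|j|<\lambda}\tau_j^{-1/2}e^{\pm i\tau_jr}c_j\psi_j(y).$$
For real $W\in C_c^\infty(X)$, the Poisson operator $\mathbb P_W$ and the scattering matrix $S_W$ are characterized by
$$(P+h^2W-1)\mathbb P_Wc=0,\qquad \mathbb P_Wc=\mathbf e_-c+\mathbf e_+S_Wc+o(1)\quad(r\to\infty).$$
The matrix $S_W$ is unitary and symmetric, and $S_0$ is the matrix $S_U$ of [CU]. Write the eigenvalues of $S_W$ as $e^{i\theta_i}$, with $0\le\theta_1\le\dots\le\theta_N<2\pi$, and set $\theta_{i+N}=\theta_i+2\pi$. These are the *phase shifts*.

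Fix $C_0,N_0>0$. We call $h$ *admissible* if
$$\operatorname{dist}(\lambda,\mathbb Z)\ge1/\log\lambda,\qquad \|1_{r\le0}(P-1-i0)^{-1}1_{r\le0}\|\le C_0h^{-N_0}.\tag{1.1}$$
For $V_0=0$ and any $X$, the set of $\lambda$ satisfying (1.1) has density one; see Section 2.

### 1.2. The random potential

Let $\xi$ be real white noise on $\mathbb R\times Y$. Fix a real nonzero $\chi\in C_c^\infty((0,1))$. Fix also a real even $\varphi\in C_c^\infty(\mathbb R^2)$ whose Fourier transform has no zero in the closed disc of radius $2$, and put $\varphi_h=h^{-2}\varphi(\cdot/h)$. Define
$$W=\varphi_h*(a\xi),\qquad a(r)=h^{\gamma-1}\chi(h^\epsilon r).\tag{1.2}$$
Then $h^2W$ is a smooth Gaussian potential with standard deviation $O(h^\gamma)$ and correlation length $h$. It is supported in $1<r<h^{-\epsilon}$.

### 1.3. Main results

Let $F$ be continuous on $[0,\infty)^m\setminus\{0\}$ and homogeneous of degree zero, with $F(0)=0$. For an increasing sequence $x$ put
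$$F_i(x)=F(x_{i+1}-x_i,\dots,x_{i+m}-x_{i+m-1}).$$
Let $\langle F\rangle$ be the limiting average of $F_i$ over the eigenvalues of a large COE matrix. The Gaussian orthogonal ensemble (GOE) gives the same value [Me].

**Theorem 1.1.** *Let $3/4<\gamma<1$. There is $\epsilon_0>0$ such that for $0<\epsilon<\epsilon_0$ the following hold as $h\to0$ through admissible values.*

1. *For some $c>0$, $\|S_W-S_0\|\le h^c$ with probability $1-O(h^\infty)$.*
2. *For every $m$ and every $F$ as above,*
$$\frac1N\sum_{i=1}^NF_i(\theta)\longrightarrow\langle F\rangle\quad\text{in probability.}$$

Taking $F=f(mt_1/(t_1+\dots+t_m))$ gives the usual spacing law.

**Corollary 1.2.** *Let $p_1$ be the Gaudin–Mehta spacing density of the COE, and let $f$ be bounded and continuous. Then, with the inner limit in probability,*
$$\lim_{m\to\infty}\lim_{h\to0}\frac1N\sum_{i=1}^Nf\Big(\frac{\theta_{i+1}-\theta_i}{(\theta_{i+m}-\theta_i)/m}\Big)=\int_0^\infty f(t)p_1(t)\,dt.$$

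**Remarks.**

1. By part (1), the microlocal description of $S_0$ in [CU] holds for $S_W$ up to $O(h^c)$. The equidistribution theorem of [CU] also passes to $S_W$ whenever it holds for $S_0$.
2. Gaps must be normalized by a local mean, since the phase shifts of $S_0$ may cluster.
3. The statistics here are produced by the disorder. The conjecture of [BS] for $W=0$ remains open. Our proof also uses that the length $h^{-\epsilon}$ tends to infinity.

### 1.4. Idea of the proof

Fix a reference phase $\theta$. Up to a congruence close to the identity, $\cot\frac12(-i\log S_W-\theta)$ is the inverse of a symmetric matrix $B$. The part of $B$ linear in the potential consists of its matrix elements between standing waves.

In two dimensions a pair of wave vectors on a circle is determined by its sum. We can therefore prescribe these matrix elements independently, provided we exclude a fraction $h^{\epsilon/4}$ of nearly normal and nearly glancing modes. This exhibits an exact GOE summand in $B$.

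The second order terms in $B$ are as large as the mean spacing. We retain only the GOE summand belonging to a short arc of phases. It involves few degrees of freedom of $\xi$, so the second order terms hardly depend on it. A Schur complement removes the excluded modes.

What remains is a GOE matrix plus an arbitrary symmetric matrix. We show that, conditionally on the eigenvectors, a block of its consecutive eigenvalues is essentially a log-gas between fixed charges. All such gases have the same local statistics. Since the local density is unknown, we run the argument at finitely many scales, each time using a different outer portion of the potential.

### 1.5. Background and related work

Equidistribution of phase shifts is proved in [GHZ] for Euclidean potentials and in [CU] for cylindrical ends. At the scale of the mean spacing, Zelditch and Zworski [ZZ] obtained Poisson pair correlation for almost every member of a family of surfaces of revolution. We know of no earlier proof of COE statistics for the phase shifts of a Schrödinger operator.

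For discrete models, Valkó and Virág [VV] and Sadel and Virág [SV] obtained GOE eigenvalue statistics on suitable sequences of very long boxes. Bachmann and De Roeck [BD] derived a diffusion limit for the transfer matrix of a strip of fixed width. For weak random perturbations of closed chaotic systems, Ingremeau and Vogel [IV] study random waves, and Moy [Mo] studies spectral statistics at scales above the mean spacing. The idea that a two-dimensional random potential, restricted to an energy shell, resembles a random matrix appears in [BMR].

Universality for deformed GOE matrices is proved in [LY] under a local regularity hypothesis on the density of states, which is not available here. Conditioning on outside eigenvalues is a device used in [EY]. Appendix A adapts the screening and convexity ideas of [LS] and [EHL], together with Stieltjes' differential equation for electrostatic equilibria. Related characterizations of the sine process are given in [As] and [BH].

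## 2. Examples for which the resolvent estimate holds

For the surfaces with one end in [CU, Sections 2.1 and 2.2], the second condition in (1.1) holds for all small $h$, by [CD]. At most energies no geometric hypothesis is needed; compare [LSW].

**Proposition 2.1.** *If $V_0=0$, then (1.1) holds with $C_0=1$ and $N_0=8$ for all $\lambda$ outside a set of density zero.*

*Proof.* Let $H=\Delta_X+V_2$. Consider the spectral measure of $H$ on $[E-1,E+2]$, multiplied on both sides by $1_{r\le0}$. Its values are Hilbert–Schmidt operators, and its total variation is at most its trace, which is $O(E)$. The Cauchy transform of Hilbert space valued measures is of weak type $(1,1)$. Hence $\|1_{r\le0}(H-E'-i0)^{-1}1_{r\le0}\|\le E^3$ for $E'\in[E,E+1]$ outside a set of measure $O(E^{-2})$. Now sum over integers $E$. The first condition in (1.1) removes a set of density zero. ∎

## 3. The resolvent on the disordered part of the end

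Put
$$L=\lambda^\epsilon,\qquad\alpha=L^{-1/4},\qquad\ell=\lambda^\delta,\qquad\delta=\min(\epsilon,1-\gamma)/1000.$$
We write $A\preceq B$ if $A\le CL^{C'}B$ with an absolute exponent $C'$. We take $\epsilon_0$ so small that such factors are dominated by each fixed power of $\lambda$ below. We write $\|\cdot\|_1$ for the trace norm, and "w.o.p." means with probability $1-O(\lambda^{-\infty})$.

Regard $\Omega=[1,L]\times Y$ as a subset of the torus $\mathbb T=(\mathbb R/4L\mathbb Z)\times Y$, with frequencies $k=(\nu,j)$. Let $\mathcal F$ be the Fourier multiplier with symbol $\mathfrak m^{1/2}$, where
$$\mathfrak m(k)=\big(\,\big||k|^2-\lambda^2\big|+|\tau_j|\,\big)^{-1}.$$
By (1.1), $|\tau_j|^2\ge\lambda/\log\lambda$. Summing first in $\nu$ gives
$$\sum_{|k|\le2\lambda}\mathfrak m\preceq1,\qquad\sum_k\mathfrak m^2\preceq\lambda^{-1},\qquad\mathfrak m(k)\le C|k|^{-2}\ \text{ for }|k|\ge2\lambda.\tag{3.1}$$

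Call $\mathbf a:\mathbb C^N\to L^2(\Omega)$ *tame* if it is the restriction of $\mathcal F\mathsf a$ with $\|\mathsf a\|\preceq1$. Call an operator $G$ on $L^2(\Omega)$ tame if it is the restriction of $\mathcal FM\mathcal F$ with $\|M\|\preceq1$. These factorizations can be chosen real or symmetric when the operators are.

Write $T_G=W(1+GW)^{-1}$ and $Z=\mathcal FW\mathcal F$. If $\|Z\|\|M\|\le1/2$, then
$$\mathbf a^TT_G\mathbf b=\mathsf a^T(1+ZM)^{-1}Z\,\mathsf b.\tag{3.2}$$

**Lemma 3.1.** *The operators $\mathbf e_\pm$, $\mathbb P_0$ and $R_0=h^2(P-1-i0)^{-1}$ are tame.*

*Proof.* For $\mathbf e_\pm$, multiply by a smooth cutoff equal to $1$ on $\Omega$ and take Fourier coefficients.

The resolvent $R_\circ$ of the full cylinder acts on the $j$th mode by convolution with $g_j(r)=ie^{i\tau_j|r|}/2\tau_j$. Periodize the restriction of $g_j$ to $[-2L,2L]$. Its Fourier transform is $O(L/|\tau_j|)$. It is also $O(|\nu^2-\tau_j^2|^{-1})$, because $-g_j''-\tau_j^2g_j$ is a bounded combination of two delta functions. Thus it is $O(L\mathfrak m)$, and $R_\circ$ is tame.

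Let $\vartheta(r)$ vanish for $r\le-3$ and equal $1$ for $r\ge-2$. For sources in $r\ge1/2$,
$$R_0=\vartheta R_\circ-R_0[\Delta,\vartheta]R_\circ,\qquad\mathbb P_0=\vartheta\mathbf e_--R_0[\Delta,\vartheta]\mathbf e_-.$$
Modes with $|j|>\lambda$ decay by $O(\lambda^{-\infty})$ over any fixed distance. So (1.1) gives
$$\mathbb P_0=\mathbf e_-+\mathbf e_+S_0,\qquad R_0=R_\circ+\tfrac i2\mathbf e_+S_0\mathbf e_+^T$$
on $1/2\le r\le L+1$, up to kernels that are $O(\lambda^{-\infty})$ with all derivatives. ∎

**Lemma 3.2.** *Let $W=\varphi_h*\zeta$, where $\zeta$ is a centered Gaussian field with covariance at most $s$ times the identity. Then $\mathbb E\|Z\|_{HS}^2\preceq s$, and w.o.p. $\|Z\|\preceq s^{1/2}\lambda^{-1/4}$.*

*Proof.* The operator $\mathbb EZ^2$ increases with the covariance. For white noise of intensity $s$ it is the multiplier
$$\frac s{|\mathbb T|}\mathfrak m(k)\sum_{k'}|\hat\varphi(h(k-k'))|^2\mathfrak m(k')\preceq s\,\mathfrak m(k)\min(1,\lambda^2|k|^{-2}).$$
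This gives the first claim. Wick's formula and (3.1) give
$$\mathbb E\operatorname{tr}Z^4\le3\operatorname{tr}(\mathbb EZ^2)^2\preceq s^2/\lambda.$$
Finally, the norm of a Gaussian vector exceeds $\log\lambda$ times its mean with probability $O(\lambda^{-\infty})$. ∎

For the potential (1.2), w.o.p. $\|Z\|\preceq\lambda^{3/4-\gamma}$. Since $S_W=S_0-\frac i2\mathbb P_0^TT_{R_0}\mathbb P_0$, formula (3.2) proves part (1) of Theorem 1.1. The resolvent identity also shows that w.o.p. the perturbed resolvent and Poisson operator are tame. The same is true for any part of the potential.

## 4. Potentials with prescribed matrix elements

Fix $s\in[\lambda^{-30},\ell^{10}]$. There is a point $r_s$ such that
$$a^2\le s\ \text{ on }[r_s,\infty),\qquad a^2\ge s/4\ \text{ on }[r_s,r_s+L^{1/2}].\tag{4.1}$$
Indeed, put $y=s^{1/2}h^{1-\gamma}$, and let $r_s/L$ be the last point where $|\chi|=y$. Beyond that point the Landau–Kolmogorov inequality gives $|\chi'|\le C_qy^{1-1/q}$ for every $q$. So $|\chi|\ge y/2$ on an interval of length $c_qy^{1/q}$, and we take $q$ large. Set $\Omega_s=[r_s+2,r_s+L^{1/2}]\times Y$.

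Call a mode $j$ *good* if $\sin\alpha\le|j|/\lambda\le\cos\alpha$. Let $\Pi_g$ be the projection of $\mathbb R^N$ onto the good modes. Its corank is $O(\alpha\lambda)$. Define
$$\mathbf c^0_\theta=\tfrac12(e^{i\theta/2}\mathbf e_++e^{-i\theta/2}\mathbf e_-),\qquad W_f=\varphi_h*(af).$$

**Lemma 4.1.** *There are linear maps $\mathcal J_\theta$, from real symmetric matrices $A=\Pi_gA\Pi_g$ to real functions supported in $\Omega_s$, with the following properties.*

1. *If $f=\mathcal J_\theta A$, then $(\mathbf c^0_\theta)^TW_f\mathbf c^0_\theta=A+O(\lambda^{-\infty}\|A\|)$ and $\|f\|\le C\lambda s^{-1/2}\|A\|_{HS}$.*
2. *$\mathcal J_\theta$ is a trigonometric polynomial of degree one in $\theta$.*
3. *Every $f$ in the span of the ranges satisfies $\|\mathcal FW_f\mathcal F\|_{HS}^2\preceq s\lambda^{-2}\|f\|^2$.*

*Proof.* Consider the points $\zeta=(\pm\tau_j,j)$, $|j|<\lambda$, on the circle of radius $\lambda$. They are $1$-separated. Call a pair *transversal* if $|\zeta\wedge\zeta'|\ge\alpha\lambda^2$. With $\Sigma=\zeta+\zeta'$, the two points are
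$$\frac\Sigma2\pm\frac{\Sigma^\perp}{|\Sigma|}\sqrt{\lambda^2-|\Sigma|^2/4}.$$
Near the sum of a transversal pair this expression is Lipschitz with constant $C/\alpha$. Hence that sum is at distance at least $c\alpha$ from the sum of any other unordered pair.

Use the basis $e^{ijy}/\sqrt{2\pi}$ and regard matrices as bilinear forms. The $(j,j')$ entry of $(\mathbf c^0_\theta)^TW_f\mathbf c^0_\theta$ is
$$\frac1{8\pi\sqrt{\tau_j\tau_{j'}}}\sum_{\sigma,\sigma'=\pm1}e^{i(\sigma+\sigma')\theta/2}\,\hat\varphi(h\Sigma)\int af\,e^{i\Sigma\cdot x}dx,\qquad\Sigma=(\sigma\tau_j+\sigma'\tau_{j'},\,j+j').$$
For good $j,j'$, the number $n_{jj'}$ of transversal sign choices is $2$ or $4$. This is because $\tau_j|j'|+\tau_{j'}|j|\ge\lambda^2\sin2\alpha$.

Take a real bump function $\vartheta(r)$ of width comparable to $L^{1/2}$, supported in $\Omega_s$, with $\int\vartheta\,dr\,dy=1$. Define $f$ by
$$af=\vartheta\sum b_\Sigma e^{-i\Sigma\cdot x},\qquad b_\Sigma=\frac{8\pi\sqrt{\tau_j\tau_{j'}}\,e^{-i(\sigma+\sigma')\theta/2}}{n_{jj'}\hat\varphi(h\Sigma)}A_{jj'},$$
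where the sum is over unordered transversal pairs with good modes. The function $f$ is real.

Two distinct sums either have different $y$-frequencies, or have $r$-frequencies differing by at least $c\alpha$. Since $\alpha L^{1/2}=L^{1/4}$, all cross terms are $O(\lambda^{-\infty})$. With (4.1), this proves (1) and (2).

For (3), use
$$\|\mathcal FW\mathcal F\|^2_{HS}=\sum_k|\hat W(k)|^2\mathfrak n(k),\qquad\mathfrak n(k)=|\mathbb T|^{-1}\sum_{k'}\mathfrak m(k')\mathfrak m(k-k').$$
By the almost orthogonality just noted, it suffices to prove $\mathfrak n(k)\preceq\lambda^{-2}$ when $k$ is within distance $1$ of one of the sums $\zeta+\zeta'$.

Suppose first that $|k'|$ and $|k-k'|$ are both within $c\alpha^3\lambda$ of $\lambda$. Then $k'$ is within $Cc\alpha^2\lambda$ of $\zeta$ or $\zeta'$. For small $c$ this gives
$$\mathfrak m(k')\preceq\lambda^{-1}\big(1+\big||k'|-\lambda\big|\big)^{-1},$$
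and the same bound holds for $k-k'$. The two radii are local coordinates with Jacobian at least $\alpha/2$. So these terms contribute $\preceq\lambda^{-2}$.

Otherwise we may assume $||k'|-\lambda|\ge c\alpha^3\lambda$. Then $\mathfrak m(k')\preceq(\lambda+|k-k'|)^{-2}$, and (3.1) applies. ∎

## 5. A Gaussian approximation of the scattering matrix

Split $W=W_1+W_2$ by restricting $\xi$ to $r<r_s$ and $r>r_s$. We condition on $W_1$. W.o.p. its resolvent $R_1$ and Poisson operator $\mathbb P_1$ are tame. Let $S_1$ be its scattering matrix.

From now on $Z$ and $T_G$ are formed with $W_2$. By Lemma 3.2, w.o.p.
$$\|Z\|+\|S_W-S_1\|\preceq s^{1/2}\lambda^{-1/4},\tag{5.1}$$
and the left side is at most $\lambda^{-1/5}$.

Let $x_1,\dots,x_N$ be real orthonormal eigenvectors of $S_W$, and set
$$\mathcal R(\theta)=\sum_i\cot\frac{\theta_i-\theta}2\,x_ix_i^T=i+2i(e^{-i\theta}S_W-1)^{-1}.$$

### 5.1. An exact formula

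Green's formula gives the standard identities
$$S_W=S_1-\tfrac i2\mathbb P_1^TT_{R_1}\mathbb P_1,\qquad\overline{\mathbb P_1}S_1=\mathbb P_1,\qquad\operatorname{Im}R_1=\tfrac14\mathbb P_1\mathbb P_1^*.$$
Write $S_1=e^{i\Theta}$ with $\Theta$ real and symmetric, and put $\Phi=(\Theta-\theta)/2$. Define
$$\mathbf u=\tfrac12\mathbb P_1e^{-i\Theta/2},\qquad\mathbf u'=\operatorname{Im}(\mathbf e_+e^{i\Theta/2}),$$
$$\mathbf c=\mathbf u\cos\Phi+\mathbf u'\sin\Phi,\qquad\mathbf s=-\mathbf u\sin\Phi+\mathbf u'\cos\Phi.$$
These maps are real and tame, and $\operatorname{Im}R_1=\mathbf u\mathbf u^T$. Near $\Omega_s$ we have $\mathbf c=\mathbf c^0_\theta+O(\lambda^{-\infty})$. Changing $\theta$ rotates the pair $(\mathbf c,\mathbf s)$ by a scalar angle, and we factorize this pair compatibly.

**Lemma 5.1.** *There is a tame real symmetric $G'$, depending only on $W_1$ and $\theta$, such that for almost every $\theta$*
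$$\mathcal R=\Gamma B^{-1}\Gamma^T+T,$$
*where*
$$B=\tan\Phi-\mathbf c^TT_{G'}\mathbf c,\qquad\Gamma=1-\mathbf s^TT_{G'}\mathbf c,\qquad T=\mathbf s^TT_{G'}\mathbf s.$$

*Proof.* We use Woodbury's identities. If $G^\sharp=G-\mathbf a\Lambda\mathbf a^T$ and $D=\Lambda^{-1}-\mathbf a^TT_G\mathbf a$, then
$$D^{-1}=\Lambda+\Lambda\mathbf a^TT_{G^\sharp}\mathbf a\Lambda,\qquad T_{G^\sharp}\mathbf a\Lambda=T_G\mathbf aD^{-1},\qquad T_{G^\sharp}=T_G+T_G\mathbf aD^{-1}\mathbf a^TT_G.$$

With $\Lambda=\cot\Phi+i$, the formula for $S_W$ reads
$$e^{-i\theta}S_W-1=2ie^{i\Phi}(\Lambda^{-1}-\mathbf u^TT_{R_1}\mathbf u)e^{i\Phi}.$$
The first identity therefore gives
$$\mathcal R=\cot\Phi+\csc\Phi\,\mathbf u^TT_{G^\sharp}\mathbf u\csc\Phi,\qquad G^\sharp=\operatorname{Re}R_1-\mathbf u\cot\Phi\,\mathbf u^T.$$

Since $\mathbf u=\mathbf c\cos\Phi-\mathbf s\sin\Phi$, we have $G^\sharp=G'-\mathbf c\cot\Phi\,\mathbf c^T$, with
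$$G'=\operatorname{Re}R_1+\mathbf c\sin\Phi\cos\Phi\,\mathbf c^T+\mathbf c\cos^2\Phi\,\mathbf s^T+\mathbf s\cos^2\Phi\,\mathbf c^T-\mathbf s\sin\Phi\cos\Phi\,\mathbf s^T.$$
This operator is tame. Substitute $\mathbf u\csc\Phi=\mathbf c\cot\Phi-\mathbf s$ in the formula for $\mathcal R$. The three identities, with $G=G'$, $\mathbf a=\mathbf c$ and $\Lambda=\cot\Phi$, then give the result. ∎

### 5.2. The Gaussian summand

Divide the circle into equal arcs $I$ of length $\eta\asymp\lambda^{-1/10}$. Let $\Pi_I$ be the spectral projection of $S_1$ for the concentric arc $5I$, and let $n_I$ be its rank. Thus $\sum n_I\le6N$. Let $P_I$ be the orthogonal projection onto
$$\mathcal G_I=\Pi_g\Pi_I\mathbb R^N.$$
For $\theta_i\in3I$ we have $\|(1-\Pi_I)x_i\|\le C\|S_W-S_1\|/\eta\le C\lambda^{-1/10}$. Therefore the weights $w_{i,I}=\|(1-P_I)x_i\|^2$ satisfy
$$\sum_I\sum_{\theta_i\in3I}w_{i,I}\le C\operatorname{tr}(1-\Pi_g)+CN\lambda^{-1/5}\le C\alpha\lambda.\tag{5.2}$$

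Let $\mathcal K_I$ be the span of all $\mathcal J_\theta A$ with $A=P_IAP_I$. Its dimension is at most $3n_I^2$. Split the noise in $r>r_s$ as $\xi'+\xi''$, where $\xi''$ is its component in $\mathcal K_I$. Correspondingly write $Z=Z'+Z''$. By Lemma 4.1(3),
$$\mathbb E\|Z''\|_{HS}^2\preceq s\,n_I^2/\lambda^2.\tag{5.3}$$
Lemma 3.2 applies to $Z'$ and $Z''$ as well.

By a GOE matrix on $\mathcal G_I$ we mean a symmetric matrix with density proportional to $e^{-\operatorname{tr}G^2/4}$, extended by zero. Put $\kappa=\lambda^{-1/40}$.

**Lemma 5.2.** *Let $\theta\in I$ and $v=c_1s\lambda^{-2}$, with $c_1>0$ small and fixed. On an enlarged probability space there is a matrix $\tilde B=B_0+\sqrt v\,G$ with the following properties. Given $W_1$, the matrix $G$ is GOE on $\mathcal G_I$ and is independent of $B_0$. Moreover, w.o.p.*
$$B-\tilde B=\mathcal Y^TJ\mathcal Y+O(\lambda^{-\infty}),\qquad\mathcal Y=\begin{pmatrix}\kappa^{1/2}Z\mathsf c\\ \kappa^{-1/2}Z''\mathsf c\end{pmatrix},\qquad\|J\|\preceq1.$$

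*Proof.* Let $M'$ be the factor of $G'$. By (3.2),
$$B=\tan\Phi-\mathsf c^TZ\mathsf c+\mathsf c^TZM'(1+ZM')^{-1}Z\mathsf c.$$
Replace the last term by $\mathsf c^TZ'M'Z'\mathsf c$. Since $\|Z\|\le\kappa$, the difference has the form $\mathcal Y^TJ\mathcal Y$.

The resulting matrix is affine in $\xi''$, which is a standard Gaussian vector in $\mathcal K_I$. By Lemma 4.1(1), $2v\|\mathcal J_\theta\|^2\le1$ when $c_1$ is small. We can therefore write $\xi''=\tilde\xi-\sqrt v\,\mathcal J_\theta G$, with $\tilde\xi$ Gaussian and independent of $G$. By Lemma 4.1(1) again, the second summand contributes $\sqrt v\,G+O(\lambda^{-\infty})$. Drop this last error. ∎

After changing $B_0$ by $O(\lambda^{-\infty})$ if necessary, its block on $\mathcal G_I^\perp$ is invertible. Let $\hat B$ be the Schur complement of that block in $\tilde B$. On $\mathcal G_I$,
$$\hat B=\hat B_0+\sqrt v\,G,\qquad\hat B^{-1}=P_I\tilde B^{-1}P_I,\tag{5.4}$$
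with $\hat B_0$ independent of $G$. We extend $\hat B^{-1}$ by zero.

### 5.3. Comparison at most reference phases

**Proposition 5.3.** *Let $\lambda^{-14}\le g\le\ell/\lambda$, and choose $s$ so that $v=\ell^2g^2$. There is a random set $\mathcal B$ of phases with*
$$\mathbb E|\mathcal B|\le Cg\lambda\ell^{-2},\qquad\int_{\mathcal B^c}\|\mathcal R\|_1\,d\theta\le C\lambda\log\lambda.\tag{5.5}$$
*For almost every fixed $\theta$, w.o.p. either $\theta\in\mathcal B$ or*
$$\|\hat B^{-1}-\mathcal R\|\le C\ell^{-9}/g,\qquad\|\hat B^{-1}\|_1\le\|\mathcal R\|_1+\ell^{-9}/g.\tag{5.6}$$

*Proof.* If one of the preceding bounds on $W_1,Z,Z',Z''$ fails, let $\mathcal B$ be the whole circle. Otherwise write $\rho_i=|\cot((\theta_i-\theta)/2)|$, and set
$$e_i=\kappa\big(\|Z\mathsf cx_i\|^2+\|Z\mathsf sx_i\|^2\big)+\kappa^{-1}\big(\|Z''\mathsf cx_i\|^2+\|Z''\mathsf sx_i\|^2\big).$$
The numbers $e_i$ depend on $\theta$ only through the arc $I$ containing it. Put $\theta$ in $\mathcal B$ unless all of the following hold:

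- (a) $\theta$ is at distance at least $g\ell^{-2}$ from every $\theta_i$;
- (b) $\|\mathcal R\|_1\le\ell^3/g$;
- (c) $\sum_{\theta_i\in3I}w_{i,I}\rho_i\le\ell^{-20}/g$;
- (d) $\sum_ie_i\rho_i\le\lambda^{-1/400}$.

*The size of $\mathcal B$.* Condition (a) fails on a set of measure $O(g\lambda\ell^{-2})$. The integral of each $\rho_i$ over the set where (a) holds is $O(\log\lambda)$. This gives the second bound in (5.5). By Markov's inequality and (5.2), it also gives acceptable bounds for the sets where (b) or (c) fails.

For (d), Lemma 3.2 and (5.3) bound the expected integral of $\sum e_i\rho_i$, over the part of a union of arcs where (a) holds, by
$$\preceq s\Big(\kappa+\kappa^{-1}\sum_In_I^2/\lambda^2\Big).\tag{5.7}$$
Note that $s\preceq(g\lambda)^2$.

If $g\lambda\le\lambda^{-1/30}$, then (5.7) is $\preceq g\lambda\cdot\lambda^{-1/120}$. If $g\lambda>\lambda^{-1/30}$, discard the arcs with $n_I\ge\lambda^{19/20}$. Their total length is $O(\lambda^{-1/20})\le g\lambda\ell^{-2}$. On the remaining arcs (5.7) is $\preceq g\lambda\cdot\lambda^{-1/40}$. In both cases Markov's inequality completes the proof of (5.5).

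*The comparison.* Let $\theta\notin\mathcal B$. By (a), $\|\mathcal R\|\le2\ell^2/g$. We have $B^{-1}=\Gamma^{-1}(\mathcal R-T)\Gamma^{-T}$ and $\|\Gamma-1\|+\|T\|\preceq\lambda^{-1/5}$. Since $N\preceq1/g$, condition (b) gives
$$\|B^{-1}-\mathcal R\|_1\preceq\lambda^{-1/5}/g.$$

By (3.2), $\|(\Gamma^{-1}-1)x\|\preceq\|Z\mathsf cx\|$. Also $\|\mathcal Y\|\preceq\kappa^{1/2}$. Thus $\|\mathcal Y\Gamma^{-1}x_i\|^2\preceq e_i$, and (d) yields
$$\|\mathcal YB^{-1}\mathcal Y^T\|\preceq\lambda^{-1/400},\qquad\|\mathcal YB^{-1}\|_{HS}^2\preceq\lambda^{-1/400}/g.$$
Lemma 5.2 and the resolvent identity now give $\|\tilde B^{-1}-B^{-1}\|_1\preceq\lambda^{-1/400}/g$. Hence
$$\|\tilde B^{-1}-\mathcal R\|_1\le\ell^{-9}/g.$$

Finally, by (c),
$$\|(1-P_I)\mathcal R\|^2\le2\|\mathcal R\|\sum_{\theta_i\in3I}w_{i,I}\rho_i+C\eta^{-2}\le C\ell^{-18}/g^2.$$
Together with (5.4), these two bounds prove (5.6). ∎

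## 6. Gaussian matrices with arbitrary mean

A *gas* is a probability measure on $y_-<x_1<\dots<x_K<y_+$ with density proportional to
$$\prod_{i<j}(x_j-x_i)\prod_i\Big(e^{-bx_i}\prod_{y\in\mathcal O}|x_i-y|\Big).\tag{6.1}$$
Here $b\in\mathbb R$, and $\mathcal O$ is a finite set that contains $y_\pm$ and is disjoint from $(y_-,y_+)$.

**Proposition 6.1.** *For each $F$ there is a number $F_*$ with the following property. Given $\varepsilon>0$, there is $c>0$ such that for all large $K$ and some $\Lambda_K$, every gas satisfies*
$$\Big|\frac1{K-m}\sum_{i=1}^{K-m}F_i(x)-F_*\Big|\le\varepsilon,\qquad\max_i(x_{i+1}-x_i)\le\Lambda_K\min_i(x_{i+1}-x_i)\tag{6.2}$$
*with probability at least $1-e^{-cK}$.*

The proof is in Appendix A. Fix $\varepsilon$ and a large $K$. A *block* consists of $K+2$ consecutive points of a spectrum. Its *span* is the distance between its extreme points. It is *typical* if its $K$ inner points satisfy (6.2).

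**Proposition 6.2.** *Let $B=B_0+\sqrt v\,G$, where $B_0$ is any real symmetric matrix of size $n\le3\lambda$, $G$ is GOE, and $v\ge\ell^2g^2$. Let $\mathcal N$ count the blocks of eigenvalues in $[-3\ell g,3\ell g]$ with span in $(g/2\ell,2g]$. Let $\mathcal N'$ count those among them that are not typical. Then*
$$\mathbb E\mathcal N'\le Ce^{-cK}\mathbb E\mathcal N+C_K\mathbb E\min\big(\mathcal N,\ g\|B^{-1}\|_1\log^3\lambda\big)+O(\lambda^{-\infty}).$$

*Proof.* Let $\mu_1<\dots<\mu_n$ be the eigenvalues and $u_i$ the eigenvectors. Put $b_i=\langle u_i,B_0u_i\rangle$. With respect to Lebesgue and Haar measure, the joint density is proportional to
$$\prod_{i<j}(\mu_j-\mu_i)\exp\Big(-\frac1{4v}\sum\mu_i^2+\frac1{2v}\sum\mu_ib_i\Big).\tag{6.3}$$
Set $\beta_i=\mathbb E[b_i\mid\mu]$.

*Step 1: monotonicity.* Exchanging $u_i$ and $u_j$ preserves Haar measure. It multiplies (6.3) by $\exp(-(\mu_j-\mu_i)(b_j-b_i)/2v)$. Hence
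$$\beta_j-\beta_i=\mathbb E\Big[(b_j-b_i)\tanh\frac{(\mu_j-\mu_i)(b_j-b_i)}{4v}\,\Big|\,\mu\Big].\tag{6.4}$$
In particular $\beta_i$ is nondecreasing in $i$.

*Step 2: comparison with a gas.* Consider a block with extreme indices $p$ and $p'=p+K+1$, and span $D\le2g$. Let $\mathcal A_p$ be the event that $|b_i-b_p|\le v/(KD)$ for all $p\le i\le p'$.

Each point of the block is at distance at least $D/2$ from one of its two ends. Apply (6.4) to those pairs and to the pair $(p,p')$. Markov's inequality gives
$$\mathbb P(\mathcal A_p^c\mid\mu)\le C_K\,g\,(\beta_{p'}-\beta_p)/v.\tag{6.5}$$

Condition on the eigenvectors and on all eigenvalues except the $K$ inner ones. This determines $\mathcal A_p$, and it determines whether the block is counted in $\mathcal N$. We have $KD^2\le v$. So on $\mathcal A_p$ the exponent in (6.3) differs by at most $1$ from an affine function of $\sum_{p<i<p'}\mu_i$. The conditional density is therefore at most $e^2$ times that of a gas.

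Proposition 6.1 now gives the first term in the asserted bound. It remains to sum (6.5).

*Step 3: the variation of $\beta$.* Suppose $\mathcal N>0$. Average over the points of $\pm[3\ell g,4\ell g]$ at distance at least $\ell g/4n$ from the spectrum. This gives points $x_\pm$ in those intervals with
$$\Sigma:=\sum_\pm\sum_j|x_\pm-\mu_j|^{-1}\le C\|B^{-1}\|_1\log\lambda.$$
Moreover $1/8\le\ell g\Sigma\le8n^2$. Let $\mu_p$ and $\mu_q$ be the first and last eigenvalues in $(x_-,x_+)$.

Let $\pi(\mu)$ be the density of the eigenvalues, extended by zero outside the ordered chamber. For any fixed vector $z$ we have $\mathbb E[\pi(\mu+z)/\pi(\mu)]\le1$. So w.o.p.
$$\pi(\mu+z)\le e^{\log^2\lambda}\pi(\mu)$$
simultaneously for all $z=t(e_q-e_p)$, with $p,q$ arbitrary and $t$ dyadic in the range determined by the bounds on $\Sigma$. Here $e_p,e_q$ are coordinate vectors.

Take $1/4\Sigma<t\le1/2\Sigma$. This translation preserves the ordering, and it multiplies the Vandermonde factor by at least $e^{-1}$. The logarithm of the Haar integral of $\exp(\sum\mu_ib_i/2v)$ is convex in $\mu$, with gradient $\beta/2v$. It follows that
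$$\frac t{2v}(\beta_q-\beta_p)\le\frac t{2v}(\mu_q-\mu_p+t)+1+\log^2\lambda.$$
Since $v\ge\ell^2g^2$, we obtain $\beta_q-\beta_p\le Cv\Sigma\log^2\lambda$.

By monotonicity, the sum of (6.5) over the blocks counted in $\mathcal N$ is at most $C_Kg(\beta_q-\beta_p)/v$. The sum of the probabilities is also at most $\mathcal N$. ∎

Step 2 also identifies $F_*$. If $B_0=0$, all the $b_i$ vanish, and all but $o(n)$ blocks satisfy $KD^2\le v$. Letting $n\to\infty$, then $K\to\infty$, then $\varepsilon\to0$, we find $F_*=\langle F\rangle$.

## 7. Spacings of phase shifts

We first show that only finitely many scales matter.

**Lemma 7.1.** *The expected number of $i\le N$ with $\theta_{i+1}-\theta_i\le\lambda^{-14}$ is $o(N)$.*

*Proof.* Take $s=\lambda^{-16}$ and $\rho=\lambda^{-14}$. Use a grid of reference phases of spacing $\rho$, with a uniformly random shift. By (5.1), w.o.p. only grid points within $2s^{1/2}$ of the phase shifts of $S_1$ matter. There are $O(\lambda^7)$ of these. By (5.2) we may ignore the $O(\alpha\lambda)$ indices for which some $w_{i,I}$ exceeds $1/200$.

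Suppose $\theta_i$ and $\theta_{i+1}$ are within $2\rho$ of a grid point $\theta\in I$. For $x$ in the span of $x_i,x_{i+1}$, put $z=\mathcal R^{-1}x$ and $y=\Gamma^{-1}(x-Tz)$. Lemma 5.1 gives $By=\Gamma^Tz$. By Lemma 5.2 and (5.1), $\|B-\tilde B\|\le\rho$. We thus obtain a two-dimensional space on which
$$\|\tilde By\|\le4\rho\|y\|,\qquad\|(1-P_I)y\|\le\|y\|/5.$$
Let $\Pi$ be the spectral projection of $\tilde B$ for $[-20\rho,20\rho]$. Then $\|\Pi P_Iy\|\ge3\|y\|/5$. Consequently $P_I\operatorname{Im}(\tilde B-i\rho)^{-1}P_I$ has two eigenvalues at least $c/\rho$.

We use Minami's lemma [Mi, GV]. Suppose two diagonal entries of a symmetric matrix are independent of each other and of the rest, with densities at most $d$. Then the corresponding $2\times2$ minor of the imaginary part of its resolvent has expectation at most $\pi^2d^2$.

Sum over pairs in an orthonormal basis of $\mathcal G_I$. The event above then has probability $O(N^2\rho^2/v)=O(\lambda^{-8})$. A union bound over the grid points completes the proof. ∎

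*Proof of Theorem 1.1(2).* Fix $\varepsilon$ and $K$, and consider the $N$ blocks of phase shifts. We discard three kinds.

- Blocks with span greater than $\ell/\lambda$. There are $O_K(\lambda/\ell)$ of these.
- Blocks containing a gap at most $\lambda^{-14}$. Their expected number is $o(N)$, by Lemma 7.1.
- Other blocks in which an end gap exceeds $\ell$ times every inner gap.

Among $K$ consecutive starting indices, the left end gaps responsible for the third kind decrease successively by a factor $\ell$. They lie in $[\lambda^{-14},1]$. The same reasoning applies on the right. So there are $O(N/\delta K)$ blocks of the third kind.

Each remaining block has span in $(g/\ell,g]$ for one of $O(1/\delta)$ values $g=\ell^{1-q}/\lambda\ge\lambda^{-14}$, with $q\ge0$ an integer. Its largest inner gap is at least $g/3\ell^2$.

Fix such a $g$ and apply Proposition 5.3. Take a grid of phases of spacing $\ell g$, with an independent uniform shift. Every block of this class lies within $2\ell g$ of a grid point. At each grid point we apply Proposition 6.2 conditionally to $2\hat B$, using (5.4).

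*Grid points in $\mathcal B$.* By (5.5) their expected number is $O(\lambda\ell^{-3})$. An interval of length $6\ell g$ contains at most $C_K\ell^2$ blocks of span at least $g/2\ell$. So these points contribute $o(N)$, both to the count of true blocks and to $\sum\mathcal N$.

*Grid points outside $\mathcal B$.* Apply Weyl's inequality to (5.6), and use $\tan t=t+O(t^3)$. The numbers $\theta_i-\theta$ of size $O(\ell g)$ then agree, in order, with the eigenvalues of $2\hat B$ near zero, up to $O(g\ell^{-7})$.

It follows that $\sum\mathcal N\le CN$ over these grid points. In particular, at most $CN$ of them have $\mathcal N>0$. By (5.5) and (5.6),
$$\mathbb E\sum_{\theta\notin\mathcal B,\ \mathcal N>0}g\|\hat B^{-1}\|_1\le C\lambda\ell^{-1}\log\lambda+CN\ell^{-9}.$$
Summing Proposition 6.2 over the whole grid therefore gives
$$\mathbb E\sum\mathcal N'\le Ce^{-cK}N+o(N).$$

Suppose the block of $2\hat B$ corresponding to a true block is typical. Then all its inner gaps are at least $g/(4\Lambda_K\ell^2)$. The errors $O(g\ell^{-7})$ are negligible in comparison. So the average of $F_i$ over the true block is within $2\varepsilon$ of $\langle F\rangle$.

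The average over all phase shifts equals the mean of the block averages. Hence
$$\limsup_{h\to0}\mathbb E\Big|\frac1N\sum_iF_i(\theta)-\langle F\rangle\Big|\le2\varepsilon+\frac{C\sup|F|}\delta\Big(\frac1K+e^{-cK}\Big).$$
Let $K\to\infty$ and then $\varepsilon\to0$. ∎

## Appendix A. Log-gases between fixed charges

This appendix proves Proposition 6.1. All estimates are uniform over gases.

### A.1. The equilibrium configuration

Write (6.1) as $e^{-\mathcal H}$. The function $\mathcal H$ is strictly convex and has a unique minimizer $z_1<\dots<z_K$. Put $d_i=z_{i+1}-z_i$, $D=z_K-z_1$ and $\omega(t)=t-1-\log t\ge0$. Then
$$\mathcal H(x)-\mathcal H(z)=\sum_{i<j}\omega\Big(\frac{x_j-x_i}{z_j-z_i}\Big)+\sum_{i,\,y\in\mathcal O}\omega\Big(\frac{x_i-y}{z_i-y}\Big).\tag{A.1}$$
Below, $\zeta$ runs over all the charges $\{z_j\}\cup\mathcal O$.

**Lemma A.1.**

1. *Every other charge is at distance at least $d_i/3$ from $[z_i,z_{i+1}]$. For $j=i,i+1$ we have $\sum_{\zeta\ne z_j}d_i^2(z_j-\zeta)^{-2}\le9$.*
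2. *As $\min(i,K-i)\to\infty$, we have $d_{i+1}/d_i\to1$ and $\sum_{\zeta\ne z_i}d_i^2(z_i-\zeta)^{-2}\to\pi^2/3$.*
3. *$\sum_{y\in\mathcal O}D^2(z_i-y)^{-2}\ge2$ for $i=1$ or for $i=K$.*

*Proof.* The equilibrium equations are $\sum_{\zeta\ne z_i}(z_i-\zeta)^{-1}=b$. Subtracting two consecutive ones gives
$$\sum_{\zeta\ne z_i,z_{i+1}}\frac{d_i^2}{(z_i-\zeta)(z_{i+1}-\zeta)}=2.$$
All terms are positive, and (1) follows. Subtracting the first and last equations gives $\sum_yD^2/((z_1-y)(z_K-y))\ge2$, which implies (3).

For (2), take a sequence of gases with $\min(i,K-i)\to\infty$, normalized by $z_i=0$ and $d_i=1$. Consider
$$M(z)=\sum_\zeta\frac1{z-\zeta}-b=\frac1z+\sum_{\zeta\ne0}\frac z{\zeta(z-\zeta)}.$$
By (1), along a subsequence each $z_{i+j}$ converges to some $\zeta_j$. These limits are distinct, and $\sum_{j\ne0}\zeta_j^{-2}\le9$. So $\zeta_j\to\pm\infty$ as $j\to\pm\infty$. Away from the poles, $M$ converges locally uniformly to
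$$M_\infty(z)=\frac1z+\sum_{j\ne0}\frac z{\zeta_j(z-\zeta_j)}-Az,\qquad A\ge0.$$

By the equilibrium equations, the constant term of $M_\infty$ at each pole vanishes. Thus $Q=-M_\infty'-M_\infty^2$ is entire. Its value at $\zeta_j$ is
$$3A+3\sum_{l\ne j}(\zeta_j-\zeta_l)^{-2}>0.$$

For real $\zeta$ we have $|z-\zeta|\ge|\zeta||\operatorname{Im}z|/|z|$. This gives $|Q(z)|\le C|z|^4/|\operatorname{Im}z|^2$ for $|z|\ge1$. The maximum principle for $(z^2-\rho^2)^2Q$ on $|z|\le\rho$ shows that $Q$ is a polynomial of degree at most two.

Since $Q(iy)=A^2y^2+o(y^2)$, its $z^2$ coefficient is $-A^2$. As $Q$ is positive at points tending to both $+\infty$ and $-\infty$, it is constant. Therefore $M_\infty=\pi\cot\pi z$, which proves (2). ∎

In particular, $D$ and all the $d_i$ agree up to factors $e^{o(K)}$.

### A.2. The free energy

For $w\in(0,\infty)^k$ define
$$\mathcal E_k(w)=\sum_{0\le i<j\le k}\omega\Big(\frac{w_{i+1}+\dots+w_j}{j-i}\Big),\qquad F^{(k)}(w)=\sum_{i=1}^{k-m+1}F(w_i,\dots,w_{i+m-1}),$$
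and put $Z_k(t)=\int e^{-\mathcal E_k+tF^{(k)}}dw$.

Dropping nonnegative terms gives $Z_{k+l}(t)\le e^{C|t|}Z_k(t)Z_l(t)$. Restricting each partial sum $w_1+\dots+w_i$ to $[i-\frac14,i+\frac14]$ gives $Z_k(0)\ge c^k$. Hence
$$p(t)=\lim_{k\to\infty}k^{-1}\log Z_k(t)$$
exists, is finite, and is convex.

**Lemma A.2.** *The function $p$ is differentiable at $0$.*

*Proof.* Put $\mathcal D=\sum_i\log\frac{w_i+w_i'}{2\sqrt{w_iw_i'}}$. Convexity of $\omega$ gives
$$\tfrac12\mathcal E_k(w)+\tfrac12\mathcal E_k(w')\ge\mathcal E_k\big(\tfrac{w+w'}2\big)+\mathcal D.$$
Uniform continuity of $F$ on the simplex gives $|F^{(k)}(w)-F^{(k)}(w')|\le\varepsilon k+C_\varepsilon\mathcal D$. For $0<t\le2/C_\varepsilon$, the Prékopa–Leindler inequality then yields
$$p(t)+p(-t)\le2p(0)+t\varepsilon.$$
Since $p$ is convex and $\varepsilon$ is arbitrary, the lemma follows. ∎

For $u\in\mathbb R^k$ write $u_0=0$ and $w_i(u)=1+u_i-u_{i-1}$.

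**Lemma A.3.** *Let $0<\varepsilon<1/2$. Along a sequence $k\to\infty$ there are sets $\mathcal U_k\subset\mathbb R^k$ on which, uniformly,*
$$w_i(u)\ge\varepsilon/2,\qquad|u_k|\le k^{-9},\qquad\sum_{0<i<k}\frac{u_i^2}{\min(i,k-i)}=o(k),$$
*and such that $\int_{\mathcal U_k}e^{-\mathcal E_k(w(u))}du\ge e^{k(p(0)-2\varepsilon-o(1))}$.*

*Proof.* Work with the probability measure $e^{-\mathcal E_n}dw/Z_n(0)$. Since $\mathbb Ee^{\mathcal E_n/2}\le C^n$, we have $\mathbb E\mathcal E_n\le Cn$.

Let $R=\lfloor\sqrt n\rfloor$, and let $\mathcal E'$ be the sum of the terms with $j-i>R$. Splitting into groups of $R$ gaps gives
$$\mathbb Ee^{\mathcal E'}\le Z_R(0)^{\lfloor n/R\rfloor}C^R/Z_n(0)=e^{o(n)}.$$
Hence $\mathbb E\mathcal E'=o(n)$.

Let $\rho\to0$ sufficiently slowly. By averaging, there are indices $i_0\le\rho n$ and $i_1\ge(1-\rho)n$ such that the following holds with probability at least $1/2$. The terms of $\mathcal E_n$ with an endpoint at $i_0$ or $i_1$ sum to $O(1/\rho)$, and those of $\mathcal E'$ sum to $o(1)$.

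Keep the $k=i_1-i_0$ gaps between these indices, relabel them, and put $v_i=w_1+\dots+w_i-i$. Use $t^2\le C\omega(1+t)(1+\omega(1+t))$, and treat ranges below and above $R$ separately. We obtain
$$\sum_{i=1}^k\frac{v_i^2}i+\sum_{i=0}^{k-1}\frac{(v_k-v_i)^2}{k-i}\le CR\rho^{-2}+o(n)=o(k).\tag{A.2}$$
Integrating out the other gaps shows that the set defined by (A.2) has $e^{-\mathcal E_k}dw$ measure at least $e^{k(p(0)-o(1))}$.

On this set $v_k^2=o(k)$, as one sees by averaging $v_k^2\le2v_i^2+2(v_k-v_i)^2$ over $i$. Let $\mathcal U_k$ be its image under
$$u_i=(1-\varepsilon)(v_i-i\sigma),\qquad\sigma=(1-k^{-10})v_k/k.$$
This map has Jacobian $(1-\varepsilon)^kk^{-10}$. The three pointwise bounds follow from (A.2).

The new gaps are $(1-\varepsilon)w_i+\varepsilon-(1-\varepsilon)\sigma$. By convexity their energy is at most
$$\mathcal E_k(w)+C_\varepsilon k^2\sigma^2=\mathcal E_k(w)+o(k).$$
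This gives the integral bound. ∎

### A.3. Proof of Proposition 6.1

Put $w_i=(x_{i+1}-x_i)/d_i$ and $\mathcal V=d_1\prod_{i<K}d_i$. Define
$$\mathcal Z(t)=\mathcal V^{-1}\int e^{\mathcal H(z)-\mathcal H(x)+t\sum F_i(x)}dx.$$
We show that
$$\log\mathcal Z(t)\le Kp(t)+o(K),\qquad\log\mathcal Z(0)\ge Kp(0)-o(K).\tag{A.3}$$

*Upper bound.* Use the gaps and the position of the end particle from Lemma A.1(3) as coordinates. We have $\omega(1+x)\ge c\min(x^2,|x|)$. So the external terms of that particle in (A.1) bound the integral over its position by $CD=e^{o(K)}d_1$.

Divide the gaps away from the two ends into groups of $k$. Keep only the terms of (A.1) within groups, and the single gap terms elsewhere. By Lemma A.1(2) and dominated convergence, the integral for each group far from the ends is as close to $Z_k(t)$ as we wish. Terms of $\sum F_i$ straddling two groups total $O(K/k)$. Let $K\to\infty$ and then $k\to\infty$.

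*Lower bound.* Take $\varepsilon$ and $k$ from Lemma A.3, and use the same groups, leaving $O_k(1)$ particles at each end. In a group starting at index $q$, put
$$x_{q+i}=z_{q+i}+d_qu_i\quad(1\le i\le k),\qquad u\in\mathcal U_k.$$
Keep each remaining particle within $k^{-9}$ times an adjacent gap of its equilibrium position.

By Lemma A.1, every argument of $\omega$ in (A.1) is then at least $\varepsilon/4$. Thus $\omega(1+x)\le C_\varepsilon x^2$ applies to every term.

The terms within one group, including both its endpoints, sum to at most $\mathcal E_k(w(u))+1$. Now consider a particle $i$ inside a group, at index distance $l$ from the nearer endpoint. Lemma A.1(2) shows that
$$\sum_\zeta d_i^2(z_i-\zeta)^{-2}\le C/l,$$
where the sum is over charges outside the group. For endpoints and leftover particles we use Lemma A.1(1). By Lemma A.3, the remaining terms of (A.1) therefore total
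$$C_\varepsilon\,o(k)\,K/k+O_k(1).$$

Integrating over the sets $\mathcal U_k$ gives
$$\liminf_{K\to\infty}K^{-1}\log\mathcal Z(0)\ge p(0)-2\varepsilon-o_{k\to\infty}(1).$$
This proves (A.3).

Set $F_*=p'(0)$. By (A.3), Lemma A.2 and the exponential Markov inequality, the first condition in (6.2) fails with exponentially small probability.

For fixed large $K$, the same bounds show that $w$ has density at most $C_K\prod e^{-\omega(w_i)}$. Also $d_i/d_j\le3^K$. So the second condition in (6.2) holds with probability as close to one as we wish, once $\Lambda_K$ is large. ∎

## References

[As] T. Assiotis, *Uniqueness for DLR equations of Sine$_\beta$*, arXiv:2609.06832.

[BD] S. Bachmann and W. De Roeck, *From the Anderson model on a strip to the DMPK equation and random matrix theory*, J. Stat. Phys. 139 (2010).

[Be] C. W. J. Beenakker, *Random-matrix theory of quantum transport*, Rev. Mod. Phys. 69 (1997).

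[BMR] J. Bellissard, J. Magnen and V. Rivasseau, *Supersymmetric analysis of a simplified two dimensional Anderson model at small disorder*, arXiv:cond-mat/0210524.

[BS] R. Blümel and U. Smilansky, *Random-matrix description of chaotic scattering: semiclassical approach*, Phys. Rev. Lett. 64 (1990).

[BH] P. Bourgade and J. Huang, *Loop equations characterize random matrix statistics*, arXiv:2607.07617.

[CD] T. J. Christiansen and K. Datchev, *Resolvent estimates on asymptotically cylindrical manifolds and on the half line*, Ann. Sci. Éc. Norm. Supér. 54 (2021).

[CU] T. J. Christiansen and A. Uribe, *The semiclassical structure of the scattering matrix for a manifold with infinite cylindrical end*, arXiv:2112.12007.

[EHL] M. Erbar, M. Huesmann and T. Leblé, *The one-dimensional log-gas free energy has a unique minimizer*, Comm. Pure Appl. Math. 74 (2021).

[EY] L. Erdős and H.-T. Yau, *Gap universality of generalized Wigner and β-ensembles*, J. Eur. Math. Soc. 17 (2015).

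[GHZ] J. Gell-Redman, A. Hassell and S. Zelditch, *Equidistribution of phase shifts in semiclassical potential scattering*, J. Lond. Math. Soc. 91 (2015).

[GV] G. M. Graf and A. Vaghi, *A remark on the estimate of a determinant by Minami*, Lett. Math. Phys. 79 (2007).

[IV] M. Ingremeau and M. Vogel, *Emergence of Gaussian fields in noisy quantum chaotic dynamics*, arXiv:2306.11617.

[LSW] D. Lafontaine, E. A. Spence and J. Wunsch, *For most frequencies, strong trapping has a weak effect in frequency-domain scattering*, Comm. Pure Appl. Math. 74 (2021).

[LY] B. Landon and H.-T. Yau, *Convergence of local statistics of Dyson Brownian motion*, Comm. Math. Phys. 355 (2017).

[LS] T. Leblé and S. Serfaty, *Large deviation principle for empirical fields of Log and Riesz gases*, Invent. Math. 210 (2017).

[Me] M. L. Mehta, *Random Matrices*, 3rd ed., Elsevier, 2004.

[Mi] N. Minami, *Local fluctuation of the spectrum of a multidimensional Anderson tight binding model*, Comm. Math. Phys. 177 (1996).

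[Mo] J. Moy, *Smooth spectral statistics of random perturbations of Schrödinger operators near Anosov energy levels*, arXiv:2610.09869.

[SV] C. Sadel and B. Virág, *A central limit theorem for products of random matrices and GOE statistics for the Anderson model on long boxes*, Comm. Math. Phys. 343 (2016).

[VV] B. Valkó and B. Virág, *Random Schrödinger operators on long boxes, noise explosion and the GOE*, Trans. Amer. Math. Soc. 366 (2014).

[ZZ] S. Zelditch and M. Zworski, *Spacing between phase shifts in a simple scattering problem*, Comm. Math. Phys. 204 (1999).
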